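# A Short Proof of the Optimality of Priority Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Two bidders compete for one item, and each may send one of $k$ messages. Blumrosen, Nisan and Segal showed that the best such auction is a priority game, possibly with a reserve, whose thresholds are mutually centered. We give a short proof of this theorem. Two explicit steps turn any mechanism into a priority game with at least the same welfare: the first is Jensen's inequality, and the second is a telescoping sum. The construction covers arbitrary distributions, any seller's valuation and randomized mechanisms. We also prove that the optimum is attained, and we derive the centering equations and the profit-maximizing auction.

## 1. Introduction

When bidders can send only a few bits, the designer of an auction must decide both what each message means and who wins for each combination of messages. Blumrosen, Nisan and Segal (2007), henceforth BNS, solved this joint problem for two bidders with $k$ messages each. Each bidder reports the interval that contains his or her value, the higher report wins, and all ties go to the same bidder. The seller may keep the item when both reports are the lowest. The endpoints of each bidder's intervals are conditional means of the other bidder's value. This is their main theorem (Theorems 3.1 and 3.5, and Theorem 3.8 for profit).

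Their proof starts from an optimal mechanism and narrows down its form. It reduces to threshold strategies and to monotone allocation matrices. It then shows, by a case analysis that inserts a row into the matrix, that an additional message strictly increases the welfare (their Lemma A.1). Thus all rows and all columns are distinct, and a counting argument identifies the matrix. A further reduction handles the seller's valuation, and differentiation gives the thresholds. BNS remark that they lack a simple proof of the distinctness step.

We construct the priority game directly, and that step is no longer needed.

- **One observation gives the structure.** Bob's $k$ messages define $k$ conditional means of his value. To tell the seller how her value compares with all of them, Alice would need $k+1$ messages. But suppose that Bob is the bidder who owns the largest conditional mean in the mechanism. Then Alice can concede to that mean at no loss, and $k$ messages suffice. The resulting allocation rule is already a priority game.

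- **The thresholds cannot collapse.** The optimal thresholds form a single chain, in which each term lies strictly between its neighbors unless they coincide. If one gap in the chain were zero, all would be. So the use of all the messages is a consequence of the characterization.

- **Fewer assumptions are needed.** We prove that an optimum exists, which BNS take for granted. The optimality of priority games is proved for all distributions, including those with atoms, whereas the proof of their Lemma A.1 uses positive densities.

**Example 1.** *Let both values be uniform on $[0,1]$, and let the item be worthless to the seller. Start from the symmetric 1-bit auction in which both thresholds are $\frac12$. Its welfare is $0.625$, and Bob's conditional means are $\frac14$ and $\frac34$.*

*First, let Bob always win with his high bid. Alice now only needs to say whether her value exceeds $\frac14$, and the welfare rises to $\frac{41}{64}\approx0.641$. Second, Bob's bid matters only when Alice bids high, in which case her mean value is $\frac58$. Moving his threshold there raises the welfare to $\frac{331}{512}\approx0.646$. The optimal thresholds, $\frac13$ and $\frac23$, are left unchanged by these two steps.*

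The characterization, the payment rule and the reduction from profit to welfare are due to BNS, who build on Myerson (1981). BNS also use the bound by the highest conditional mean, and they explain informally why a threshold should equal the opponent's conditional mean. Alternating between partitions and conditional means is the classical method of Lloyd (1982) and Max (1960) in quantization. Our contribution is the direct construction based on the largest conditional mean, together with the chain argument.

Later work has broadened the model. Blumrosen and Feldman (2013) study general single-parameter problems with few actions. Kos (2012) characterizes optimal auctions for identically distributed bidders, including the division of messages among them. We know of no comparably short proof in this literature, although our step-by-step comparison is only with BNS. Asymmetric interval partitions also arise in the work of Bergemann and Pesendorfer (2007) on information structures, and of Ren et al. (2014) on distributed quantization.

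Section 2 fixes the model, and Section 3 contains the whole proof. Section 4 discusses the limits of the method. Appendix A shows that, contrary to a remark in BNS, mutually-centered thresholds need not be unique.

## 2. The Model

### 2.1 Bidders and Mechanisms

Alice and Bob are risk neutral and have independent private values $X$ and $Y$ in $[a,b]$, where $a<b$. The two distributions may differ. The seller values the item at a constant $v_0<b$.[^1] A bidder's utility is the value received (zero for a loser) minus the payment.

**Definition 1.** *In a mechanism with $k\ge2$ bids, the bidders simultaneously choose bids in $\{0,\dots,k-1\}$. The pair of bids determines the payments and a lottery that assigns the item to Alice, Bob or the seller. A strategy chooses a bid from the bidder's own value, possibly using private randomness.*

**Definition 2.** *Given thresholds $a=t_0\le t_1\le\dots\le t_k=b$, the threshold strategy of a bidder with value $v$ is to bid the largest $j\le k-1$ such that $t_j\le v$.*

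[^1]: If $v_0\ge b$, both the optimal welfare and the optimal profit equal $v_0$. They are attained by the modified priority game of Section 3 in which every positive bid has threshold $v_0$.

### 2.2 Welfare and Profit

The *welfare* is the expected value of the party who ends up with the item. We maximize it over all mechanisms with $k$ bids and all pairs of strategies, whether or not they are in equilibrium.

The *profit* is the expected total payment, plus $v_0$ times the probability that the seller keeps the item. We maximize it over all mechanisms with $k$ bids and all their Bayesian-Nash equilibria that are *interim individually rational*, meaning that every type has nonnegative expected utility.

## 3. Optimal Two-Bidder Mechanisms

**Definition 3.** *A priority game gives the item to the higher bid, and resolves every tie for one fixed bidder, called the favored bidder. A modified priority game does the same, except that the seller keeps the item when both bids are $0$.*

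Which bidder is favored is part of the design. We always name the bidders so that this is Bob. We write $x_j$ and $y_j$ for the thresholds of Alice and Bob, and $I$ and $J$ for their bids.

In either game, any pair of threshold strategies can be made dominant. Charge the loser nothing, and charge the winner his or her own threshold $t_m$, where $m$ is the lowest bid that would have won. Against a fixed opposing bid, a bidder then either cannot win or faces the fixed price $t_m$, and the threshold strategy buys exactly when the value is at least $t_m$. The strategy is therefore dominant and ex-post individually rational. We use these payments throughout, and so we may ignore incentives until Section 3.3.

### 3.1 Priority Games Maximize the Welfare

The following lemma is the core of the proof. Its input need not be optimal, monotone or deterministic.

**Lemma 3.1.** *For every mechanism with $k$ bids and every pair of strategies, some priority game or modified priority game, with threshold strategies, has at least the same welfare. If $v_0\le a$, the game can be taken to be unmodified.*

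*Proof.* Let $\alpha$ and $\beta$ be the conditional expectations of $X$ and $Y$ given their owners' bids. Ignoring bids of probability zero, each takes at most $k$ values. Name the bidders so that the largest value of $\beta$ is at least the largest value of $\alpha$.

Since the bidders are independent, $\alpha$ and $\beta$ are independent, and they are also the expectations of $X$ and $Y$ given both bids. Hence the welfare $W$ of the given mechanism satisfies

$$W\le E\max(\alpha,C),\qquad\text{where } C=\max(\beta,v_0). \tag{1}$$

List the values of $C$ in increasing order as $c_0,\dots,c_{k-1}$, repeating the largest if there are fewer than $k$. By our choice of names, $\alpha\le c_{k-1}$.

*Step 1: the game and Alice's thresholds.* Let Bob bid the first index $J$ with $c_J=C$. For a bid $j$ that he uses, $E[Y\mid J=j]=c_j$ whenever $c_j>v_0$. The only other possibility is that $j=0$ and $E[Y\mid J=0]\le v_0=c_0$. Take the priority game that favors Bob, and modify it exactly when $E[Y\mid J=0]<v_0$, in which case $c_0=v_0>a$. Now, whenever Bob bids $j$ and Alice does not win, the item goes to a party whose conditional expected value is $c_j$.

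Give Alice the thresholds $x_j=c_{j-1}$ for $1\le j\le k-1$. Against a bid $j\le k-2$ she wins exactly when $X\ge c_j$. By Jensen's inequality, the welfare given $J=j$ is then

$$E\max(X,c_j)\ \ge\ E\max(\alpha,c_j).$$

Against the bid $k-1$ she never wins, and the conditional welfare is $c_{k-1}=E\max(\alpha,c_{k-1})$. Averaging over $J$ and using (1), we see that the new welfare is at least $W$.

*Step 2: Bob's thresholds.* Keep this game and Alice's new strategy. Raising Bob's bid from $j-1$ to $j$ changes the allocation exactly on the event $D_j=\{I=j\}$, except that $D_1=\{I\le1\}$ in the modified game. On $D_j$, he takes the item either from Alice, when $v_0\le x_j\le X\le x_{j+1}$, or from the seller, when $j=1$ and $X<x_1=v_0$. In both cases the displaced value is $\max(X,v_0)$, and it lies in $[x_j,x_{j+1}]$. Set

$$y_j=E[\max(X,v_0)\mid D_j]\ \in\ [x_j,x_{j+1}]\qquad(1\le j\le k-1), \tag{2}$$

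with $y_j=x_j$ if $\Pr(D_j)=0$. These numbers are nondecreasing in $j$.

When Bob's value is $v$, bidding $j$ instead of $0$ changes the expected welfare by

$$\sum_{l=1}^{j}\Pr(D_l)\,(v-y_l).$$

The threshold strategy based on $y$ includes exactly the terms with $y_l\le v$, so it maximizes this sum for every $v$. Switching Bob to this strategy cannot lower the welfare. $\square$

**Theorem 3.2.** *For any two distributions and any $v_0$, the optimal welfare is attained by a priority game or a modified priority game with threshold strategies. If $v_0\le a$, it is attained by a priority game.*

*Proof.* Only attainment remains to be shown. Write $X$ and $Y$ as nondecreasing (quantile) functions of independent uniform variables $U$ and $V$ on $[0,1]$. Up to null events, every threshold strategy is a threshold rule in $U$ or $V$. Conversely, every such rule is a strategy, possibly randomized at atoms.

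Consider the four games given by the choice of the favored bidder and of whether to modify. In each, the quantile thresholds range over a compact set. The welfare is continuous in them, because values are bounded and moving a threshold by $\varepsilon$ changes a bid with probability at most $\varepsilon$. So some choice of game and quantile thresholds is best. By Lemma 3.1, it is optimal among all mechanisms and strategies. Applying the lemma to this choice gives an optimum of the required form. $\square$

### 3.2 The Optimal Thresholds

By (2), the thresholds constructed in Lemma 3.1 form a chain:

$$a=y_0\le x_1\le y_1\le x_2\le\dots\le x_{k-1}\le y_{k-1}\le x_k=b. \tag{3}$$

**Definition 4.** *The thresholds of a priority game are mutually centered if, for $1\le j\le k-1$,*

$$x_j=E[Y\mid y_{j-1}\le Y\le y_j],\qquad y_j=E[X\mid x_j\le X\le x_{j+1}]. \tag{4}$$

*For a modified priority game, the two equations with $j=1$ are replaced by*

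$$x_1=v_0,\qquad y_1=E[\max(X,v_0)\mid X\le x_2]. \tag{5}$$

These are the conditions in Theorem 3.5 of BNS.

**Theorem 3.3.** *Suppose that the distributions have no atoms.*

1. *The optimal game of Theorem 3.2 can be chosen to satisfy (3) and the equations of Definition 4, omitting any equation that conditions on a null event.*
2. *If both distribution functions are also strictly increasing on $[a,b]$, as with positive densities, then all the inequalities in (3) are strict. Hence every bid is used, and the thresholds are mutually centered.*

*Proof.* The optimal game is an output of Lemma 3.1. So it satisfies (3), it satisfies the equations for the $y_j$ by (2), and it has $x_1=v_0$ if it is modified.

Consider a remaining equation, for $x_j$, with $p=\Pr(J=j-1)>0$, and let $m$ be its right-hand side. Since $m\in[y_{j-1},y_j]$, moving $x_j$ to $m$ preserves (3). The threshold $x_j$ affects the allocation only when $J=j-1$. In that case Alice wins if $X\ge x_j$, and Bob wins otherwise. The move therefore raises the welfare by

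$$p\,E\big[(X-m)(\mathbf 1_{X\ge m}-\mathbf 1_{X\ge x_j})\big]=p\,E\big[\,|X-m|\,\mathbf 1_{X\text{ lies between }x_j\text{ and }m}\big].$$

By optimality this is zero, so $X$ lies between $x_j$ and $m$ with probability zero. Thus the move almost surely changes no bid, and it disturbs none of the other equations. Making this move for each such $j$ proves part 1.

For part 2, consider the chain (3). In the modified game, drop its first term, since we already know that $a<v_0=x_1$. Suppose that the two neighbors of an interior term are distinct. By part 1, this term is the mean of a distribution that is supported on the interval between them and gives positive mass to its interior. So the term lies strictly between its neighbors. It follows that any two adjacent gaps in the chain are both positive or both zero. The gaps add up to $b-a>0$ or to $b-v_0>0$, so all are positive. $\square$

*Remark 1.* The theorem says that an optimum is found among the solutions of the centering equations. This is also what the proof in BNS establishes. They further assert that the solution is unique once the favored bidder is fixed. Where that holds, Theorem 3.3 identifies the same thresholds as their statement. In general it fails, and a solution need not be optimal (Appendix A).

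**Corollary 3.4.** *For uniform values on $[0,1]$ and $v_0=0$, the priority game with $x_j=\frac{2j-1}{2k-1}$ and $y_j=\frac{2j}{2k-1}$, for $1\le j\le k-1$, maximizes the welfare.*

*Proof.* By (4), each interior term of (3) is the midpoint of its neighbors, so the $2k-1$ gaps are equal. $\square$

### 3.3 Maximizing the Profit

For completeness, we include the reduction that BNS use for profit. Suppose that each bidder $i$ has a distribution function $F_i$ with a positive density $f_i$ on $[a,b]$. The distribution is *regular* if the *virtual value*

$$\varphi_i(v)=v-\frac{1-F_i(v)}{f_i(v)}$$

is strictly increasing. The *virtual welfare* is the welfare computed with the bidders' virtual values in place of their values, and with $v_0$ unchanged.

We use one outside result, the identity of Myerson (1981): in any Bayesian-Nash equilibrium of any mechanism for such bidders,

$$\text{profit}=\text{virtual welfare}-u_A-u_B, \tag{6}$$

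where $u_i$ is the expected utility of bidder $i$ with value $a$.

**Theorem 3.5.** *For regular distributions, the optimal profit is attained by a priority game or a modified priority game, in dominant threshold strategies and with ex-post individual rationality. It is obtained by applying Theorems 3.2 and 3.3(1) to the virtual values, and replacing each threshold $t$ of bidder $i$ by $\varphi_i^{-1}(t):=\inf\{v\in[a,b]:\varphi_i(v)\ge t\}$.*

*Proof.* The virtual values are independent and atomless, and they lie in $[\min_i\varphi_i(a),\,b]$, with $\varphi_i(b)=b$. Since $\varphi_i$ is strictly increasing, a strategy based on the value is the same thing as a strategy based on the virtual value. The two theorems therefore give a game and thresholds with the largest possible virtual welfare, say $R$. Translating the thresholds by $\varphi_i^{-1}$ almost surely changes no bid.

In the translated game every price is at least $a$, so $u_A=u_B=0$, and the profit is $R$ by (6). In any interim individually rational equilibrium of any mechanism with $k$ bids we have $u_A,u_B\ge0$, so the profit is at most $R$. $\square$

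## 4. Future Work

Step 1 of Lemma 3.1 relies on the best alternative to Alice having at most $k$ possible conditional means. With several opponents it can have more, and one must choose which comparisons to give up. It would be interesting to find a rule for this choice that gives an equally short proof for many identically distributed bidders, the case studied by Kos (2012).

## Appendix A. Mutually-Centered Thresholds Need Not Be Unique

This example supports Remark 1 and is not used in the proofs. Let $k=2$, $[a,b]=[0,3]$ and $v_0=0$. Let $X$ be uniform, and let $Y$ have density $\frac1{18}$ on $[0,2]$ and $\frac{16}{18}$ on $(2,3]$. Equations (4) read

$$x_1=E[Y\mid Y\le y_1],\qquad y_1=\frac{x_1+3}{2}.$$

One solution is $(x_1,y_1)=(1,2)$. Another is $(2,\frac52)$, because $E[Y\mid Y\le\frac52]=(2\cdot1+8\cdot\frac94)/10=2$.

Alice wins exactly when $X\ge x_1$ and $Y<y_1$. At a solution, the welfare is therefore

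$$E[Y]+\Pr(X\ge x_1)\Pr(Y<y_1)\,(y_1-x_1).$$

This equals $E[Y]+\frac4{54}$ at the first solution and $E[Y]+\frac5{54}$ at the second. So the first pair is mutually centered but not optimal.
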